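\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Area}{\mathrm{Area}}

\title[Conjugacy separability growth]{Conjugacy separability growth in \\ finitely presented linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjugacy separability growth measures the size of the finite quotients needed to tell conjugacy classes apart. Der\'e, Ferov and Pengitore asked whether it can be arbitrarily large in a finitely presented group whose conjugacy problem is solvable in polynomial time, and whether, in a finitely presented group, it can far exceed residual finiteness growth. We answer both questions affirmatively with one family of examples. They are fundamental groups of closed aspherical $6$-manifolds, and they all lie in one group $\SL_d(\Z)$.

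\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20E26, 20F10, 20F65

\noindent\emph{Key words and phrases:} conjugacy separability, conjugacy problem, conjugator length
\end{abstract}

\maketitle

\section{Introduction}

If two elements of a group $G$ are conjugate, then a conjugator certifies the fact. If they are not, then one may look for a finite quotient in which their images are not conjugate. The group is \emph{conjugacy separable} if such a quotient always exists.

For finitely generated $G$, the sizes of these certificates are recorded by two functions. The \emph{conjugator length} $\CL_G(n)$ is the least $m$ such that any two conjugate elements of total length at most $n$ have a conjugator of length at most $m$. The \emph{conjugacy separability growth} $\Conj_G(n)$, introduced by Lawton, Louder and McReynolds \cite{LLM}, is the least $m$ such that any two non-conjugate elements of length at most $n$ remain non-conjugate in a quotient of order at most $m$. It is modelled on Bou-Rabee's \emph{residual finiteness growth} $\RF_G(n)$, the least $m$ such that each non-trivial element of length at most $n$ survives in a quotient of order at most $m$ \cite{Bou}. Evidently $\RF_G \leq \Conj_G$. Surveys of these functions can be found in \cite{BRS, DFP}.

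A finitely presented conjugacy separable group has solvable conjugacy problem, because one can search for both kinds of certificate at once \cite{Mos}. It follows that $\CL_G$ and $\Conj_G$ are recursive. Kharlampovich, Myasnikov and Sapir \cite{KMS} showed that the corresponding search for the word problem can be arbitrarily inefficient. Der\'e, Ferov and Pengitore \cite[\S4]{DFP} asked what happens for conjugacy.

\begin{enumerate}
\item[(Q1)] Given a recursive function $f$, is there a finitely presented conjugacy separable group $G$ such that $\Conj_G$ grows at least as fast as $f$, but whose conjugacy problem is solvable in polynomial time?
\item[(Q2)] Are there finitely presented conjugacy separable groups $G$ for which $\RF_G$ grows much more slowly than $\Conj_G$?
\end{enumerate}

Vandeputte \cite{Van1, Van2, Van3} answered the versions of these questions in which $G$ is only required to be finitely generated. We answer them for finitely presented groups, and our examples are moreover linear over $\Z$. We write $f \preceq g$ if there is a $C>0$ with $f(n) \leq Cg(Cn+C)+Cn+C$ for all $n$, and $\simeq$ for the resulting equivalence relation.

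\begin{thm}\label{main}
There is an integer $d$ such that, for every recursive function $f:\N\to\N$, the group $\SL_d(\Z)$ has finitely presented conjugacy separable subgroups $G$ and $G'$ with the following properties.
\begin{center}
\begin{tabular}{lcccl}
 & $\RF(n)$ & $\Conj(n)$ & $\CL(n)$ & conjugacy problem \\ \hline
\rule{0mm}{4mm}$G$ & $\preceq n^{d^2-1}$ & $\succeq f(n)$ & $\succeq f(n)$ & solvable in polynomial time \\
$G'$ & $\preceq n^{d^2-1}$ & $\succeq f(n)$ & $\succeq f(n)$ & solvable, but not in time $O(f(n))$
\end{tabular}
\end{center}
Each of $G$ and $G'$ is the fundamental group of a closed aspherical $6$-manifold.
\end{thm}

The groups come from a general construction that converts the word problem of one group into the conjugacy problem of another. Here $\delta_Q$ denotes the Dehn function of $Q$.

\begin{thm}\label{transfer}
There is a right-angled Artin group $\Lambda$ with the following property. For every finitely presented group $Q$ there is a subgroup $G_Q \leq \Lambda$, the fundamental group of a closed aspherical $6$-manifold, such that:
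\begin{enumerate}
\item $G_Q$ is conjugacy separable if and only if $Q$ is residually finite, and in that case $\RF_Q \preceq \Conj_{G_Q}$;
\item $\delta_Q(n) \preceq \CL_{G_Q}(n) \preceq \delta_Q(n)+n^2$;
\item the word problem of $Q$ reduces in linear time to the conjugacy problem of $G_Q$, and the latter can be solved in polynomial time with at most one query to the former.
\end{enumerate}
\end{thm}

The closest precedent is due to Martino and Minasyan \cite[Proposition~7.5]{MM}. They considered the fibre product over $Q$ of two copies of a torsion-free, hereditarily conjugacy separable hyperbolic group, and proved it conjugacy separable when the cyclic subgroups of $Q$ are separable. Baumslag, Bridson, Miller and Short \cite{BBMS} had shown how centralisers in such fibre products encode the word problem of $Q$, and Bridson \cite{Bri} has estimated their conjugator length functions. However, the 1-2-3 Theorem of \cite{BBMS}, which supplies their finite presentations, needs $Q$ to be of type $F_3$. The groups of \cite{KMS} are not known to have that property.

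We avoid this difficulty with a third factor. We take Mihailova's fibre product $P\leq F\times F$ of two free groups over $Q$, map a surface group $\Phi$ onto it, and form a semidirect product $(A\times A)\rtimes\Phi$. This is finitely presented although $P$ usually is not. Passing from $P$ to a semidirect product is an idea of Miller \cite{Mil}, developed in \cite{BMV}. What matters here is the choice of the action of $F$ on $A$. We use Mj's cubulated hyperbolic surface-by-free groups $A\rtimes F$ \cite{Mj}. With this choice, conjugacy to a given element is governed by a subset of $F\times F$ that is either $P$ or of a very simple kind (Lemma~\ref{three}). Consequently no hypothesis on the cyclic subgroups of $Q$ is needed.

We record two consequences.

\begin{cor}
Questions \textup{(Q1)} and \textup{(Q2)} have affirmative answers, and one group serves for both.
\end{cor}

\begin{proof}
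Take the group $G$ of Theorem~\ref{main}.
\end{proof}

Gillis and Wagner \cite[Theorem~1.4]{GW} used $S$-machines to show that every Dehn function is the conjugator length function of some finitely presented group. Such groups can be found among linear groups.

\begin{cor}
Every Dehn function $\delta(n)\succeq n^2$ is $\simeq$ the conjugator length function of a closed aspherical $6$-manifold group contained in $\Lambda$.
\end{cor}

\begin{proof}
The two bounds in Theorem~\ref{transfer}(2) then agree.
\end{proof}

There is one feature of \cite{Van3} that we do not recover: the finitely generated example there combines large $\Conj$ with \emph{small} conjugator length. By Theorem~\ref{transfer}, a finitely presented example of that kind would follow from a residually finite, finitely presented group with small Dehn function and large residual finiteness growth.

\emph{Outline.} Section~\ref{prelim} collects the results we need from the literature. In Section~\ref{mainproof} we deduce Theorem~\ref{main} from Theorem~\ref{transfer}. We construct $G_Q$ in Section~\ref{construction} and establish parts (1)--(3) of Theorem~\ref{transfer} in Section~\ref{estimates}.

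\section{Preliminaries}\label{prelim}

Each finitely generated group $K$ is given a finite generating set, a basis if $K$ is free. We write $|g|$ or $|g|_K$ for word length, and $C_K(g)$ for the centraliser of $g$. We will often use the fact that a homomorphism between finitely generated groups is Lipschitz and can be evaluated on words in linear time.

\subsection{Separability}

Topological terms refer to the profinite topology. In this topology homomorphisms and the group operations are continuous, and a closed subset of a finite index subgroup is closed in the whole group. A group is conjugacy separable exactly when its conjugacy classes are closed. It is \emph{hereditarily} conjugacy separable when all its finite index subgroups are conjugacy separable. Finitely generated subgroups of free groups are closed, by M.~Hall's theorem \cite{Hal}.

\begin{thm}[Minasyan--Zalesskii {\cite[Theorem~1.1]{MZ}}]\label{hcs}
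Virtually compact special hyperbolic groups are hereditarily conjugacy separable.
\end{thm}

The next criterion is a form of the centraliser argument in \cite{Min, MM}. We include the proof.

\begin{lemma}\label{criterion}
Let $L=L_1\times L_2\times L_3$, where each $L_i$ is hereditarily conjugacy separable, and let $G\leq L$. If $G\,C_L(g)$ is closed in $L$ for every $g\in G$, then $G$ is conjugacy separable.
\end{lemma}

\begin{proof}
Fix $g=(g_1,g_2,g_3)\in G$. For $U\leq L$ put $[g]_U=\{ugu^{-1} : u\in U\}$, and use the same notation in the factors.

Let $M=M_1\times M_2\times M_3$, with $M_i$ normal and of finite index in $L_i$. The set $[g_i]_{M_i}$ is a conjugacy class of the finite index subgroup $M_i\langle g_i\rangle$, so it is closed in $L_i$. Thus $[g]_M$ is closed in $L$. So is $[g]_{GM}$, which is a finite union of conjugates of $[g]_M$.

It now suffices to show that each $g'\in L\smallsetminus [g]_G$ lies outside $[g]_{GM}$ for some such $M$, for then $[g]_G$ is closed in $L$, and hence in $G$. If $g'\notin[g]_L$, take $M=L$. Otherwise $g'=kgk^{-1}$ with $k\notin G\,C_L(g)$. As this set is closed, there is an $M$ with $k\notin G\,C_L(g)M=GM\,C_L(g)$. Then $g'\notin[g]_{GM}$.
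\end{proof}

\subsection{Conjugators and roots in hyperbolic groups}

\begin{lemma}\label{hyp}
For a torsion-free hyperbolic group $K$ there is a constant $C$ such that the following hold.
\begin{enumerate}
\item Conjugate elements $h,h'$ have a conjugator of length at most $C(|h|+|h'|)$. One can decide conjugacy, and find a conjugator, in polynomial time.
\item If $h\neq1$, then $C_K(h)$ is infinite cyclic. It has a generator $c$ with $h=c^e$, where $1\leq e\leq C|h|$ and $|c^l|\leq C|h|$ for $0\leq l\leq e$. One can compute $e$ and a word for $c$ in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Buckley and Holt \cite{BuH} give linear time algorithms that decide conjugacy in $K$, return a conjugator when there is one, and return generators for the centraliser of an element. This gives (1); see also \cite[\S III.$\Gamma$.2]{BH}.

For (2), let $\tau(x)=\lim |x^m|/m$. We use three standard facts. Centralisers of non-trivial elements are infinite cyclic \cite[III.$\Gamma$.3.10]{BH}. There is an $\varepsilon>0$ with $\tau(x)\geq\varepsilon$ for all $x\neq1$ \cite[III.$\Gamma$.3.10, 3.17]{BH}. There is a $\kappa$ such that every $x$ has a conjugate of length at most $\tau(x)+\kappa$ \cite[Ch.~10, Proposition~6.4]{CDP}.

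Write $C_K(h)=\langle c\rangle$ and $h=c^e$ with $e\geq1$. Then $e\varepsilon\leq e\tau(c)=\tau(h)\leq|h|$. Choose a conjugate $c_0$ of $c$ of length at most $\tau(c)+\kappa$. For $0\leq l\leq e$ we have $|c_0^l|\leq(1+\kappa/\varepsilon)|h|$. By (1), $h=kc_0^ek^{-1}$ for some $k$ of length $O(|h|)$. The element $kc_0k^{-1}$ lies in $\langle c\rangle$ and has $e$-th power $c^e$, so it equals $c$. The length bounds follow.

Finally, given a word of length $n$ for $h$, compute generators $b_1,\dots,b_m$ of $C_K(h)$ of total length $O(n)$. Then $b_i=c^{e_i}$ with $|e_i|\leq|b_i|/\varepsilon=O(n)$. We find the fractions $e_i/e$ by testing the equations $b_i^p=h^q$ for $p\geq 1$ and $p,|q|=O(n)$. The $e_i$ have greatest common divisor $1$, so $e$ is the least common denominator of these fractions. This determines the $e_i$, and B\'ezout's identity expresses $c$ as a word of polynomial length in the $b_i$.
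\end{proof}

\subsection{Fibre products of free groups}\label{mihailova}

Let $Q=\langle X\mid R\rangle$ be a finite presentation, let $F$ be the free group on $X$, and let $N$ be the kernel of $F\to Q$. For $w\in N$, let $\Area(w)$ be the least number of conjugates of elements of $R^{\pm1}$ with product $w$. The Dehn function $\delta_Q(n)$ is the maximum of $\Area(w)$ over $w\in N$ with $|w|\leq n$.

Mihailova's subgroup \cite{Mih}
$$P \ = \ \{(y_1,y_2)\in F\times F \ : \ y_1y_2^{-1}\in N\}$$
is generated by the elements $(x,x)$ for $x\in X$ and $(r,1)$ for $r\in R$. If $Q$ is residually finite, then $N$ is closed in $F$, and so $P$ is closed in $F\times F$.

Olshanskii and Sapir showed that the distortion of $P$ is governed by $\delta_Q$. We need their estimate in the following form.

\begin{lemma}[{\cite[Theorem~2 and its proof]{OS}}]\label{distortion}
There is a constant $C$ such that, for all $w\in N$,
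$$\Area(w) \ \leq \ |(w,1)|_P \ \leq \ C\,(\Area(w)+|w|).$$
\end{lemma}

\subsection{Two existence theorems}

\begin{thm}[Kharlampovich--Myasnikov--Sapir {\cite[\S\S1.2--1.4]{KMS}}]\label{kms}
For every recursive function $f$, there is a finitely presented residually finite group $Q$ of each of the following three kinds:
\begin{enumerate}
\item $\RF_Q\succeq f$, and the word problem is solvable in polynomial time;
\item $\delta_Q\succeq f$, and the word problem is solvable in polynomial time;
\item the word problem is not solvable in time $O(f(n))$.
\end{enumerate}
\end{thm}

By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least two.

\begin{thm}[Mj, with an appendix by Manning, Mj and Sageev {\cite[\S1.2]{Mj}}]\label{mj}
There is a virtually compact special hyperbolic group that has a normal surface subgroup with quotient free of rank two.
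\end{thm}

Compact special groups embed in right-angled Artin groups \cite{HW}. So, on passing to a finite index subgroup, we may fix once and for all an exact sequence
\begin{equation}\label{H0}
1\longrightarrow A\longrightarrow H_0\stackrel{\pi}{\longrightarrow}F_0\longrightarrow1
\end{equation}
in which $A=\pi_1S$ is a surface group, $F_0$ is free of finite rank at least two, and $H_0$ is a compact special hyperbolic subgroup of a right-angled Artin group $\Lambda_0$. The group $H_0$ is torsion-free because $A$ and $F_0$ are. We set $\Lambda=\Lambda_0\times\Lambda_0\times\Lambda_0$, which is again a right-angled Artin group.

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Here we assume Theorem~\ref{transfer}. Right-angled Artin groups are linear over $\Z$ \cite{HsW}, so we may fix $d$ with $\Lambda\leq\SL_d(\Z)$.

Every finitely generated subgroup of $\SL_d(\Z)$ satisfies $\RF(n)\preceq n^{d^2-1}$, as observed in \cite{Bou}. Indeed, if $g\neq1$ has length at most $n$, then $g-I$ has a non-zero entry of absolute value $2^{O(n)}$. By Chebyshev's estimate, some prime $p=O(n)$ does not divide that entry. So $g$ survives in $\SL_d(\Z/p)$, which has order less than $p^{d^2-1}$.

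Increasing $f$ if necessary, assume that it is non-decreasing and that $f(n)\geq n$. Take $Q_1$ and $Q_2$ from parts (1) and (2) of Theorem~\ref{kms}. Take $Q_3$ from part (3), applied to the function $f(n^2)$. Put
$$Q=Q_1\times Q_2,\qquad Q'=Q_1\times Q_2\times Q_3,\qquad G=G_Q,\qquad G'=G_{Q'}.$$
Both $Q$ and $Q'$ are finitely presented and residually finite. Their residual finiteness growths are $\succeq f$ because they contain $Q_1$. Their Dehn functions are $\succeq f$ because they retract onto $Q_2$. By Theorem~\ref{transfer}(1) and (2), $G$ and $G'$ are conjugacy separable and have $\Conj\succeq f$ and $\CL\succeq f$.

The word problem of $Q$ is solvable in polynomial time, and hence so is the conjugacy problem of $G$, by Theorem~\ref{transfer}(3). The conjugacy problem of $G'$ is solvable because $G'$ is finitely presented and conjugacy separable. Suppose it were solvable in time $O(f(n))$. Then, by Theorem~\ref{transfer}(3), the word problem of $Q_3$ would be solvable in time $O(f(Cn+C))$ for some $C$, and so in time $O(f(n^2))$. This contradicts the choice of $Q_3$. \qed

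\section{The group $G_Q$}\label{construction}

Let $Q$ be a finitely presented group. Choose a finite index subgroup $F\leq F_0$ of rank large enough that there is an epimorphism $F\to Q$. Its kernel $N$ is the normal closure of a finite set, so we have the finitely generated subgroup $P\leq F\times F$ of Section~\ref{mihailova}. Put $H=\pi^{-1}(F)$. Then \eqref{H0} restricts to
$$1\longrightarrow A\longrightarrow H\stackrel{\pi}{\longrightarrow}F\longrightarrow1.$$

Finite index subgroups of $A$ have arbitrarily large genus, and a surface group of genus $m$ maps onto a free group of rank $m$. So there are a finite index subgroup $\Phi\leq A$ and an epimorphism
$$\theta=(\theta_1,\theta_2):\Phi\longrightarrow P.$$
We regard $\Phi$ as an abstract group with its own word metric. Both $H$ and $\Phi$ are torsion-free, hyperbolic and virtually compact special, so Theorem~\ref{hcs} and Lemma~\ref{hyp} apply to them.

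\begin{defn}
Let $L=H\times H\times\Phi$ and
$$G_Q \ = \ \{(h_1,h_2,\phi)\in L \ : \ \pi(h_1)=\theta_1(\phi)\text{ and }\pi(h_2)=\theta_2(\phi)\}.$$
\end{defn}

For the rest of the article we write $G$ for $G_Q$. Since $F$ is free, we can choose homomorphisms $\sigma:F\to H$ and $\iota:F\to\Phi$ with $\pi\sigma(y)=y$ and $\theta\iota(y)=(y,y)$ for all $y\in F$. They give homomorphisms $j_1,j_2:H\to G$ and $t:\Phi\to G$, defined by
\begin{align*}
j_1(h)&=(h,\ \sigma\pi(h),\ \iota\pi(h)),\\
j_2(h)&=(\sigma\pi(h),\ h,\ \iota\pi(h)),\\
t(\phi)&=(\sigma\theta_1(\phi),\ \sigma\theta_2(\phi),\ \phi).
\end{align*}
For $a\in A$ we have $j_1(a)=(a,1,1)$ and $j_2(a)=(1,a,1)$.

\begin{lemma}\label{structure}
The group $G$ embeds in $\Lambda$ and is the fundamental group of a closed aspherical $6$-manifold. Moreover, $|g|_G=O(|g|_L)$ for $g\in G$.
\end{lemma}

\begin{proof}
The embedding is $G\leq H\times H\times\Phi\leq H_0\times H_0\times H_0\leq\Lambda$.

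Every outer automorphism of $A$ is induced by a diffeomorphism of $S$. So $H$ is the fundamental group of an $S$-bundle over a finite graph $Y$ with $\pi_1Y=F$. The square of this bundle is an $(S\times S)$-bundle over $Y\times Y$. Let $\Sigma$ be the closed surface with $\pi_1\Sigma=\Phi$, and pull the bundle back along a map $\Sigma\to Y\times Y$ inducing $\theta$. The total space is a closed $6$-manifold. By the homotopy exact sequence, it is aspherical and its fundamental group is the pullback of $\pi\times\pi$ along $\theta$, which is $G$.

Let $g=(h_1,h_2,\phi)\in G$. The elements $a_i=h_i\,(\sigma\theta_i(\phi))^{-1}$ lie in $A$ and satisfy $|a_i|_H=O(|g|_L)$. We have $g=j_1(a_1)\,j_2(a_2)\,t(\phi)$. The length estimate follows because $j_1$, $j_2$ and $t$ are Lipschitz.
\end{proof}

We next compare conjugacy in $G$ with conjugacy in $L$. Define $\omega:L\to F\times F$ by
$$\omega(k_1,k_2,\psi) \ = \ \bigl(\theta_1(\psi)^{-1}\pi(k_1),\ \theta_2(\psi)^{-1}\pi(k_2)\bigr).$$
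This map is continuous, although it need not be a homomorphism, and $G=\omega^{-1}(1,1)$. For $g=(h_1,h_2,\phi)\in G$, put
$$D_i=\pi(C_H(h_i))\qquad\text{and}\qquad E(g)=\theta(C_\Phi(\phi))\cdot(D_1\times D_2)\ \subseteq\ F\times F.$$

\begin{lemma}\label{test}
For $g\in G$ we have $G\,C_L(g)=\omega^{-1}(E(g))$. Hence, for $k\in L$, some element of $G$ conjugates $g$ to $kgk^{-1}$ if and only if $\omega(k)\in E(g)$.
\end{lemma}

\begin{proof}
Let $\omega(k)=(y_1,y_2)$ and $z=(z_1,z_2,\chi)\in L$. The $i$-th coordinate of $\omega(kz)$ is $\theta_i(\chi)^{-1}y_i\,\pi(z_i)$. Therefore
\begin{equation}\label{correction}
kz\in G \quad\Longleftrightarrow\quad \pi(z_i)=y_i^{-1}\theta_i(\chi)\ \text{ for } i=1,2.
\end{equation}
These equations have a solution $z$ in $C_L(g)=C_H(h_1)\times C_H(h_2)\times C_\Phi(\phi)$ exactly when $(y_1,y_2)\in E(g)$. This proves the first assertion. The second follows because the elements of $L$ that conjugate $g$ to $kgk^{-1}$ form the coset $k\,C_L(g)$.
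\end{proof}

\begin{lemma}\label{three}
Let $g=(h_1,h_2,\phi)\in G$. If $h_i=1$ then $D_i=F$, and otherwise $D_i$ is cyclic, possibly trivial. Furthermore:
\begin{enumerate}
\item[(a)] If $\phi\neq1$, write $C_\Phi(\phi)=\langle\rho\rangle$ and $\phi=\rho^e$ with $e\geq1$. Then
$$E(g)=\bigcup_{l=0}^{e-1}\theta(\rho^l)\,(D_1\times D_2).$$
\item[(b)] If $\phi=1$ and at least one $h_i$ is trivial, then $E(g)=F\times F$.
\item[(c)] If $\phi=1$ and neither $h_i$ is trivial, then $D_1=D_2=\{1\}$ and $E(g)=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The description of $D_i$ follows from Lemma~\ref{hyp}(2).

For (a), note that $\theta(\rho^e)=(\pi(h_1),\pi(h_2))$ because $g\in G$. This element lies in $D_1\times D_2$, so the coset $\theta(\rho^l)(D_1\times D_2)$ depends only on $l$ modulo $e$.

In (b) and (c) we have $\theta(C_\Phi(\phi))=P$. In (b), $D_1\times D_2$ contains a factor of $F\times F$ and $P$ contains the diagonal, so their product is $F\times F$.

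In (c), $\pi(h_i)=\theta_i(1)=1$. The cyclic group $C_H(h_i)$ contains $\langle h_i\rangle$ with finite index, so its image $D_i$ in $F$ is finite, and therefore trivial.
\end{proof}

Case (c) is where the word problem of $Q$ appears. Fix $a\in A\smallsetminus\{1\}$, and for $w\in F$ put
\begin{equation}\label{gw}
g_w \ = \ \bigl(\sigma(w)\,a\,\sigma(w)^{-1},\ a,\ 1\bigr) \ = \ j_1\sigma(w)\cdot j_1(a)\cdot \bigl(j_1\sigma(w)\bigr)^{-1}\cdot j_2(a).
\end{equation}
In particular $g_1=(a,a,1)$. The second expression gives a word for $g_w$ of length $O(|w|+1)$ in the generators of $G$, which can be written down in linear time.

\begin{lemma}\label{pairs}
The elements $g_1$ and $g_w$ are conjugate in $G$ if and only if $w\in N$. If $(k_1,k_2,\psi)\in G$ conjugates $g_1$ to $g_w$, then $\theta(\psi)=(w,1)$.
\end{lemma}

\begin{proof}
The element $(\sigma(w),1,1)$ of $L$ conjugates $g_1$ to $g_w$, and $\omega$ maps it to $(w,1)$. As $E(g_1)=P$, Lemma~\ref{test} gives the first claim.

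For the second, we have $k_1\in\sigma(w)\,C_H(a)$ and $k_2\in C_H(a)$. By Lemma~\ref{three}(c), $\pi(C_H(a))$ is trivial. So $\theta(\psi)=(\pi(k_1),\pi(k_2))=(w,1)$.
\end{proof}

\section{Estimates of $\Conj_G(n)$, $\CL_G(n)$, and the complexity of conjugacy}\label{estimates}

The three propositions below are the three numbered parts of Theorem~\ref{transfer}. Together with Lemma~\ref{structure}, they complete its proof. Implicit constants depend on $G$ but not on the elements considered.

\begin{prop}
The group $G$ is conjugacy separable if and only if $Q$ is residually finite. In that case $\RF_Q\preceq\Conj_G$.
\end{prop}

\begin{proof}
Suppose $Q$ is residually finite, and let $g\in G$. We claim that $E(g)$ is closed in $F\times F$. In case (a) of Lemma~\ref{three}, it is a finite union of cosets of $D_1\times D_2$, which is closed by M.~Hall's theorem. In case (b) it is $F\times F$. In case (c) it is $P$, which is closed because $Q$ is residually finite.

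Since $\omega$ is continuous, Lemma~\ref{test} shows that $G\,C_L(g)$ is closed in $L$. So $G$ is conjugacy separable, by Theorem~\ref{hcs} and Lemma~\ref{criterion}.

Conversely, suppose $G$ is conjugacy separable, and let $w\in F\smallsetminus N$ have length at most $n$. By Lemma~\ref{pairs}, $g_1$ and $g_w$ are not conjugate. So there is an epimorphism $\alpha:G\to B$ such that $\alpha(g_1)$ and $\alpha(g_w)$ are not conjugate and $|B|\leq\Conj_G(Cn+C)$, where $C$ is independent of $w$. Consider the homomorphism
$$\beta=\alpha j_1\sigma:F\longrightarrow B.$$
By \eqref{gw}, the element $\alpha(g_v)$ depends only on $\beta(v)$. If $\beta(w)=\beta(v)$ for some $v\in N$, then $\alpha(g_w)=\alpha(g_v)$, and this is conjugate to $\alpha(g_1)$ by Lemma~\ref{pairs}. Hence $\beta(w)\notin\beta(N)$.

So $w$ survives in $\beta(F)/\beta(N)$, which is a quotient of $Q$ of order at most $|B|$. Thus $Q$ is residually finite and $\RF_Q(n)\leq\Conj_G(Cn+C)$.
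\end{proof}

\begin{prop}
$\delta_Q(n)\preceq\CL_G(n)\preceq\delta_Q(n)+n^2$.
\end{prop}

\begin{proof}
For the lower bound, choose $w\in N$ with $|w|\leq n$ and $\Area(w)=\delta_Q(n)$. The elements $g_1$ and $g_w$ are conjugate and have length $O(n)$. By Lemma~\ref{pairs}, the homomorphism $G\to P$ given by $(k_1,k_2,\psi)\mapsto\theta(\psi)$ takes every conjugator $k$ from $g_1$ to $g_w$ to $(w,1)$. So, by Lemma~\ref{distortion},
$$\delta_Q(n) \ \leq \ |(w,1)|_P \ = \ O(|k|_G).$$

For the upper bound, suppose $g=(h_1,h_2,\phi)$ and $g'$ are conjugate in $G$ and have total length at most $n$. Their coordinates have length $O(n)$. By Lemma~\ref{hyp}(1), $g'=kgk^{-1}$ for some $k\in L$ with $|k|_L=O(n)$. Let $(y_1,y_2)=\omega(k)$. Then $|y_i|=O(n)$, and $(y_1,y_2)\in E(g)$ by Lemma~\ref{test}.

We will find a solution $z=(z_1,z_2,\chi)\in C_L(g)$ of the equations in \eqref{correction} with $|z|_L=O(\delta_Q(Cn)+n^2)$, for a constant $C$. Then $kz\in G$ conjugates $g$ to $g'$, and Lemma~\ref{structure} gives the same bound for $|kz|_G$. We follow the cases of Lemma~\ref{three}.

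\smallskip
\emph{Case (a): $\phi\neq1$.} There is an $l$ with $0\leq l<e$ such that $x_i=y_i^{-1}\theta_i(\rho^l)$ lies in $D_i$ for $i=1,2$. Put $\chi=\rho^l$. By Lemma~\ref{hyp}(2), $|\chi|=O(n)$, and so $|x_i|=O(n)$.

If $h_i=1$, put $z_i=\sigma(x_i)$, which has length $O(n)$. Otherwise $C_H(h_i)=\langle c_i\rangle$ with $|c_i|=O(n)$, and $x_i=\pi(c_i)^{m_i}$ for some integer $m_i$. In a free group the $m$-th power of a non-trivial element has length at least $|m|$, so we may take $|m_i|\leq|x_i|$. Put $z_i=c_i^{m_i}$, which has length $O(n^2)$.

\smallskip
\emph{Case (b): $\phi=1$ and some $h_i=1$.} By symmetry we may assume $h_1=1$. Put $\chi=\iota(y_2)$, $z_1=\sigma(y_1^{-1}y_2)$ and $z_2=1$. These have length $O(n)$.

\smallskip
\emph{Case (c): $\phi=1$ and $h_1,h_2\neq1$.} Here $w=y_1y_2^{-1}$ lies in $N$ and has length $O(n)$, and $(y_1,y_2)=(w,1)(y_2,y_2)$. By Lemma~\ref{distortion}, $(y_1,y_2)$ is a product of $O(\delta_Q(Cn)+n)$ generators of $P$. Replacing each generator by a fixed preimage in $\Phi$ gives an element $\chi$ of length $O(\delta_Q(Cn)+n)$ with $\theta(\chi)=(y_1,y_2)$. Put $z_1=z_2=1$.
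\end{proof}

\begin{prop}
The word problem of $Q$ reduces in linear time to the conjugacy problem of $G$. The conjugacy problem of $G$ can be solved in polynomial time with at most one query to the word problem of $Q$.
\end{prop}

\begin{proof}
The first reduction is $w\mapsto(g_1,g_w)$, by Lemma~\ref{pairs}.

For the second, suppose we are given words for $g,g'\in G$. Rewrite them as triples of words in the generators of $H$, $H$ and $\Phi$, with $g=(h_1,h_2,\phi)$. Apply Lemma~\ref{hyp}(1) in each coordinate. If $g$ and $g'$ are not conjugate in $L$, then they are not conjugate in $G$. Otherwise we obtain $k\in L$ with $g'=kgk^{-1}$, and we compute $\omega(k)=(y_1,y_2)$ as a pair of reduced words.

By Lemma~\ref{test}, it remains to decide whether $(y_1,y_2)\in E(g)$. The word problems of $H$ and $\Phi$ tell us which case of Lemma~\ref{three} applies.

In case (a), use Lemma~\ref{hyp}(2) to compute $\rho$ and $e$, and a generator $c_i$ of $C_H(h_i)$ for each $i$ with $h_i\neq1$. For each of the linearly many $l$ with $0\leq l<e$, test whether $x_i=y_i^{-1}\theta_i(\rho^l)$ lies in $D_i$ for both $i$. This is automatic when $h_i=1$. Otherwise it is decided by comparing $x_i$ with $\pi(c_i)^m$ for all $|m|\leq|x_i|$. The elements $g$ and $g'$ are conjugate exactly when some $l$ passes the test.

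In case (b), $g$ and $g'$ are conjugate. In case (c), they are conjugate exactly when $y_1y_2^{-1}$ represents the identity of $Q$, and this is the only query. Every other step takes polynomial time.
\end{proof}

\end{document}
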